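\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\calMor}{\mathscr{M}\mathit{or}}
\newcommand{\calSec}{\mathscr{S}\mathit{ec}}
\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

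\title{\textbf{MODULI SPACES OF MORPHISMS INTO SEPARABLY COMPLETE VARIETIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an imperfect field, an affine variety can satisfy the valuative criterion of properness for every valuation ring with separable residue field. We show, without resolution of singularities, that this happens exactly when the variety has a compactification with no separable point at infinity, and that morphisms into such a variety form a moduli space of finite type. The underlying bound on poles is uniform in the source. We deduce a Lefschetz theorem for the moduli spaces, and finiteness theorems for rational points on regular, geometrically non-normal varieties of any dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Morphisms between two affine varieties usually have unbounded degree, and so are not parametrized by a scheme. Rosengarten \cite[Th.\,1.4]{ros} found that they are, on geometrically reduced test schemes, when the source is geometrically reduced and the target is a solvable algebraic group containing no copy of $\Ga$. The main case is that of a wound unipotent group over an imperfect field, and there the moduli space is of finite type. His proof uses the group structure throughout, by way of $p$-polynomials, generalized Jacobians and central extensions.

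It is natural to ask which property of the underlying variety is responsible. The absence of affine lines is not enough: Appendix \ref{app} gives a smooth affine variety without affine lines for which the space of morphisms from $\Gm$ is infinite-dimensional. In this paper we show that a completeness property suffices, with no group structure at all.

Throughout, $k$ is a field of characteristic $p>0$, with separable closure $k_s$. A point of a $k$-scheme is {\em separable} if its residue field is a separable (not necessarily algebraic) extension of $k$. A valuation ring containing $k$ is {\em residually separable} if its residue field is separable over $k$.

\begin{definition}
A separated $k$-scheme $Y$ of finite type is {\em separably complete} if $Y(V)=Y(\Frac V)$ for every residually separable valuation ring $V\supset k$.
\end{definition}

If one tests only discrete valuation rings, this is Tits' notion of pseudo-completeness \cite[\S C.1]{cgp}. Over a perfect field both conditions mean that $Y$ is proper. Over an imperfect field there are many affine examples.

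\begin{example}
Every wound unipotent group is separably complete (Proposition \ref{wound}).
\end{example}

\begin{example}
\label{everyvariety}
Let $t\in k- k^p$, let $Z\subset \P^n_k$ be a closed subscheme, and let $q>n$ be a power of $p$. The elements $1,t,\dots,t^n$ are linearly independent over $L^q$ for every separable extension $L/k$. Hence the hypersurface $\sum_i t^ix_i^q=0$ has no separable point. Its complement in $Z$ is affine and separably complete, and it contains every separable point of $Z$. Thus {\em every} geometrically integral variety over an imperfect field is birational to a separably complete affine one.
\end{example}

\begin{example}
\label{smoothlocus}
A regular $k$-scheme of finite type is smooth at each separable point \cite[Tag 00TV]{stacks}. Therefore the smooth locus $Z^{\sm}$ of a regular proper $k$-scheme $Z$ is separably complete.
\end{example}

For $k$-schemes $X$ and $Y$, write $\calMor(X,Y)$ for the functor $T\mapsto \Mor_T(X_T,Y_T)$ on $k$-schemes. Our main theorem is the following.

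\begin{theorem}
\label{main}
Let $X$ be a geometrically reduced $k$-scheme of finite type, and let $Y$ be a separably complete affine $k$-scheme. There is a unique subfunctor $\calMor(X,Y)^+\subset\calMor(X,Y)$ such that
\begin{itemize}
\item[(i)] the two functors have the same points on every geometrically reduced $k$-scheme;
\item[(ii)] $\calMor(X,Y)^+$ is represented by a geometrically reduced $k$-scheme.
\end{itemize}
The representing scheme is affine, of finite type, and separably complete.
\end{theorem}

For wound unipotent $Y$ this is the main case of Rosengarten's theorem, from which the general case is deduced in \cite[\S5]{ros}. We prove a more general statement about sections of a family $Y\to X$, with a hypothesis on the generic fibers only (Theorem \ref{sections}).

The hypothesis on $Y$ has a geometric meaning.

\begin{theorem}
\label{compintro}
A separated $k$-scheme $Y$ of finite type is separably complete if and only if it is a dense open subscheme of a proper $k$-scheme $\overline{Y}$ such that $\overline{Y}- Y$ has no separable point. If $Y$ is quasi-projective, then $\overline{Y}$ can be taken projective.
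\end{theorem}

We also prove an equivariant form of this (Theorem \ref{comp}).

The bound on poles behind Theorem \ref{main} is independent of the source, apart from one local invariant. Let $E$ be a prime divisor on a normal, integral, geometrically reduced $k$-scheme $\overline{X}$ of finite type. Let $R$ be the local ring at its generic point, with uniformizer $\pi$. Define $c(E)$ to be the least $c\geq 0$ such that $\pi^c$ multiplies the normalization of $R\otimes_kk^{1/p}$ into $R\otimes_k k^{1/p}$. In particular, $c(E)=0$ if $\overline{X}$ is smooth at the generic point of $E$.

\begin{theorem}
\label{uniform}
Let $Y$ be a separably complete $k$-scheme and let $g\in\calO(Y)$. There is a constant $N$, depending only on $Y$ and $g$, such that
\[
\ord_E(g\circ f)\ \geq\ -N\,(1+c(E))
\]
for all $\overline{X}$ and $E$ as above and all rational maps $f\colon \overline{X}\dashrightarrow Y$.
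\end{theorem}

So on a smooth variety every pole of $g\circ f$ has order at most $N$, whatever the variety and the map. The uniformity yields a Lefschetz theorem. As far as we know, it is new even for wound groups.

\begin{theorem}
\label{lefschetz}
Let $\overline{X}\subset\P^r_k$ be a normal, geometrically integral closed subscheme of dimension at least $2$. Let $X\subset\overline{X}$ be the complement of an effective Cartier divisor, and let $Y$ be a separably complete affine $k$-scheme. Let $k_d$ be the function field of the space of hypersurfaces of degree $d$, and let $H_d\subset X_{k_d}$ be the generic hypersurface section. Then for all large $d$, restriction is an isomorphism
\[
\calMor(X,Y)^+\otimes_kk_d\ \xrightarrow{\ \sim\ }\ \calMor(H_d,Y_{k_d})^+.
\]
\end{theorem}

The same method has arithmetic consequences. A regular proper curve that is not smooth has only finitely many rational points over a global function field, by work of Samuel, Voloch and Jeong \cite{samuel,voloch,jeong}. We extend this to all dimensions and all finitely generated fields.

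\begin{theorem}
\label{rational}
Let $K$ be a finitely generated extension of $\F_p$, and let $Z$ be a regular, integral, projective $K$-scheme.
\begin{itemize}
\item[(i)] Every regular function on $Z^{\sm}$ takes only finitely many values on $Z(K)$.
\item[(ii)] If $Z-Z^{\sm}$ contains the support of an ample effective divisor, then $Z(K)$ is finite. This applies whenever $Z$ has Picard number one and is not geometrically normal.
\item[(iii)] Suppose that $Z$ is geometrically integral and that $h^0(Z,\omega_Z^{m})\geq 2$ for some $m>0$. If a positive multiple of the anticanonical class of the normalization of $Z_{\overline{K}}$ is effective, then $Z(K)$ is not Zariski dense.
\end{itemize}
\end{theorem}

Part (iii) is the conclusion of the Bombieri--Lang conjecture for regular varieties of general type whose geometric normalization is Fano or has torsion canonical class.

\begin{remark}
The closest earlier results concern groups. Compactifications without separable points at infinity were constructed for commutative groups by Bosch, L\"utkebohmert and Raynaud \cite[\S10.2]{blr}, who used them to bound points over a single excellent discrete valuation ring; see also \cite[\S1.1]{blr}. Gabber \cite{gabber} announced such compactifications for general groups. Pseudo-completeness of groups and homogeneous spaces is studied in \cite{fg} and \cite{bcs}.

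We borrow two techniques. The proof of Theorem \ref{compintro} passes to the limit of all modifications along the boundary, as in the theory of relative Riemann--Zariski spaces \cite{temkin}. The proof of Theorem \ref{uniform} coarsens the valuation on an ultraproduct, as in the proofs of Greenberg's approximation theorem in \cite{bdld,mb}. Our observation is that after rescaling by $1+c(E)$, the coarsened valuation is residually separable, even though the original ones need not be. The passage from a bound on poles to a moduli space follows \cite[\S4]{ros}.
\end{remark}

\begin{remark}
We leave one question open: whether Tits' pseudo-completeness, which tests only discrete valuation rings, already implies separable completeness. We prove this in dimension at most $3$ (Proposition \ref{tits}). In general it would follow from resolution of singularities. None of the theorems above depends on it.
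\end{remark}

In \S\ref{secinf} we establish the basic properties of separable completeness and prove Theorem \ref{compintro}. In \S\ref{secpoles} we bound poles, and in \S\ref{secmoduli} we construct the moduli spaces. Theorem \ref{lefschetz} is proved in \S\ref{seclef} and Theorem \ref{rational} in \S\ref{secpoints}.

\section{Separable points at infinity}
\label{secinf}

We will often use MacLane's criterion: an extension $F/k$ is separable if and only if elements of $k$ that are linearly independent over $k^p$ remain so over $F^p$. Subextensions, towers and filtered unions of separable extensions are separable. In particular, separable completeness is preserved by separable extension of the ground field. It also passes to products and to closed subschemes.

Let $V$ be residually separable, with fraction field $F$ and valuation $v$. Suppose that $a_1,\dots,a_m\in k$ are linearly independent over $k^p$, and that $x_1,\dots,x_m\in F$ are not all zero. Dividing by an $x_j$ of least value and reducing, we find
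\begin{equation}
\label{exact}
v\Big(\sum_j a_jx_j^p\Big)=p\,\min_j v(x_j).
\end{equation}
Hence $F/k$ is separable. A strict henselization $V^{\sh}$ is again a residually separable valuation ring. It contains a copy of $k_s$, and $V^{\sh}\cap F=V$.

\begin{proposition}
\label{wound}
A wound smooth connected unipotent $k$-group $U$ is separably complete.
\end{proposition}

\begin{proof}
We may assume that $U\neq 1$, so that $k$ is imperfect. Let $V$, $F$, $v$ be as above.

Suppose first that $U$ is commutative and $p$-torsion. Then $U\subset\Ga^n$ is the zero scheme of a $p$-polynomial $P$ whose principal part $\sum_{i=1}^n c_iX_i^{q_i}$ has no nontrivial zero over $k$ \cite[Prop.\,B.1.13, Lem.\,B.1.7]{cgp}. It then has none over any separable extension of $k$ \cite[Lem.\,2.8]{ros}. Let $x\in U(F)$, and suppose that $\mu:=\min_i q_iv(x_i)$ is negative. Every monomial of $P$ outside the principal part has value greater than $\mu$ at $x$. Let $I$ be the set of indices attaining $\mu$, and choose $j\in I$ with $q_j$ maximal. For $i\in I$, the element $y_i:=x_i/x_j^{q_j/q_i}$ is a unit. Dividing the equation $P(x)=0$ by $x_j^{q_j}$ and reducing gives $\sum_{i\in I}c_i\overline{y}_i^{\,q_i}=0$, a contradiction. So $x\in U(V)$.

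In general we induct on the dimension. There is a nontrivial smooth connected central $p$-torsion subgroup $U'\subset U$ with $U/U'$ wound \cite[Prop.\,B.3.2]{cgp}. Let $u\in U(F)$. By induction its image lies in $(U/U')(V)$, and by smoothness this image lifts to some $u_0\in U(V^{\sh})$. The first case shows that $uu_0^{-1}\in U'(V^{\sh})$. Since $U$ is affine, it follows that $u\in U(V^{\sh})\cap U(F)=U(V)$.
\end{proof}

The compactification theorem requires two lemmas.

\begin{lemma}
\label{patch}
The separable points of a $k$-scheme of finite type form a closed set in the constructible topology.
\end{lemma}

\begin{proof}
Let $z$ be a point that is not separable, and let $Z^{\circ}$ be the regular locus of its reduced closure. This is a constructible set containing $z$. If it contained a separable point, it would be smooth there, and so its function field $\kappa(z)$ would be separable. Thus $Z^\circ$ contains no separable point.
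\end{proof}

\begin{lemma}
\label{semival}
Let $\calO$ be a local ring, and let $\pi\in\calO$ be neither a unit nor a zero divisor. Suppose that every finitely generated ideal containing a power of $\pi$ is principal. Then $\calO/\bigcap_n\pi^n\calO$ is a valuation ring in which $\pi$ is nonzero.
\end{lemma}

\begin{proof}
Put $\mathfrak{p}:=\bigcap_n\pi^n\calO$. No power of $\pi$ lies in $\mathfrak p$, because $\pi^n\notin\pi^{n+1}\calO$. By Nakayama's lemma, a principal ideal $(a,b)$ of a local ring is generated by $a$ or by $b$. If $f\notin\pi^n\calO$, then applying this to $(f,\pi^n)$ shows that $f$ divides $\pi^n$. Hence $\calO-\mathfrak{p}$ is the set of divisors of powers of $\pi$, and so $\mathfrak{p}$ is prime. For $f,f'\notin\mathfrak{p}$, the ideal $(f,f')$ contains a power of $\pi$. It is therefore principal, and one of $f,f'$ divides the other.
\end{proof}

\begin{theorem}
\label{comp}
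Let a smooth connected $k$-group $G$ act on a proper $k$-scheme $\overline{Y}$, and let $Y\subset\overline{Y}$ be a $G$-stable open subscheme. The following are equivalent.
\begin{itemize}
\item[(a)] $Y$ is separably complete.
\item[(b)] There is a $G$-equivariant projective morphism $Y'\to\overline{Y}$, an isomorphism over $Y$, such that $Y'-Y$ is the support of an effective Cartier divisor and has no separable point.
\end{itemize}
\end{theorem}

Theorem \ref{compintro} follows by taking $G=1$ and letting $\overline{Y}$ be a Nagata compactification or a projective closure.

\begin{proof}
Suppose that $Y$ is open in a proper scheme $Y'$ and contains all of its separable points. If $V$ is residually separable, then a point of $Y(\Frac V)$ extends to a morphism $\Spec V\to Y'$. The closed point maps to a separable point, so the morphism factors through $Y$. In particular, (b) implies (a).

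Now assume that (b) fails. We will construct a valuation ring violating (a). Because $G$ is smooth, the reduced complement of $Y$ is $G$-stable. After blowing it up, we may assume that $\overline{Y}-Y$ is the support of a $G$-stable effective Cartier divisor $D$.

Consider all equivariant projective morphisms $Y_\alpha\to\overline{Y}$ that are isomorphisms over $Y$ and for which $Y$ is schematically dense in $Y_\alpha$. The pullback $D_\alpha$ of $D$ is an effective Cartier divisor. There is at most one $\overline{Y}$-morphism between two such models. Any two are dominated by the schematic closure of $Y$ in their fiber product. So the models form a cofiltered system.

Let $S_\alpha$ be the set of separable points of $D_\alpha$. It is nonempty by assumption. By Lemma \ref{patch}, it is compact Hausdorff in the constructible topology. The transition maps are continuous and preserve separable points, so there is a compatible family $z_\alpha\in S_\alpha$.

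Let $\eta_\alpha\in D_\alpha$ be the image of the generic point of $G_{\kappa(z_\alpha)}$ under the orbit map of $z_\alpha$. Since $G$ is geometrically integral, $\eta_\alpha$ is separable. These points are again compatible, and their closures are $G$-stable. Put
\[
\calO:=\varinjlim_\alpha\calO_{Y_\alpha,\eta_\alpha}.
\]
This is a local ring whose residue field is separable over $k$. A local equation $\pi$ of $D$ is neither a unit nor a zero divisor in $\calO$.

We claim that Lemma \ref{semival} applies. A finitely generated ideal of $\calO$ containing $\pi^n$ is generated by a coherent ideal $\mathfrak{a}\supset\calO(-nD_\alpha)$ on some $Y_\alpha$. Over $k_s$, form the sum of the translates $\gamma\mathfrak{a}$ for $\gamma\in G(k_s)$. This sum is stable under the Galois group and under the schematically dense subgroup $G(k_s)$. It therefore descends to a $G$-stable coherent ideal $\mathfrak{b}\supset\mathfrak{a}$. The blowup of $\mathfrak{b}$ is one of our models, say $Y_\beta$.

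Choose a point $\eta'$ of $(Y_\beta)_{k_s}$ above $\eta_\beta$, with local ring $\calO'$. It is the generic point of an irreducible component of a $G$-stable closed subset. Since $G$ is connected, $G(k_s)$ fixes $\eta'$ and so acts on $\calO'$. The ideal $\mathfrak{b}\calO'=\sum_\gamma(\gamma\mathfrak{a})\calO'$ is principal, so by Nakayama's lemma it equals $(\gamma\mathfrak{a})\calO'$ for a single $\gamma$. Applying $\gamma^{-1}$ gives $\mathfrak{a}\calO'=\mathfrak{b}\calO'$. By faithful flatness, $\mathfrak{a}$ and $\mathfrak{b}$ generate the same ideal at $\eta_\beta$. This ideal is principal, which proves the claim.

Thus $V:=\calO/\bigcap_n\pi^n\calO$ is a residually separable valuation ring. The morphism $\Spec V\to\overline{Y}$ sends the generic point into $Y$ and the closed point into $D$. Since $\overline{Y}$ is separated, the resulting point of $Y(\Frac V)$ does not lie in $Y(V)$.
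\end{proof}

\begin{proposition}
\label{tits}
Let $Y$ be a separated $k$-scheme of finite type and of dimension at most $3$. If $Y(R)=Y(\Frac R)$ for every residually separable discrete valuation ring $R$, then $Y$ is separably complete.
\end{proposition}

\begin{proof}
Let $V$ be residually separable and let $y\in Y(\Frac V)$. Let $Z$ be the reduced closure of the image of $y$ in a compactification of $Y$. By \cite[Th.\,1.1]{cp}, there is a proper birational morphism $\widetilde{Z}\to Z$ with $\widetilde{Z}$ regular. The point $y$ extends to a morphism $\Spec V\to\widetilde{Z}$, and the closed point maps to a separable point $z$. We must show that $z$ maps into $Y$.

This is clear if $z$ is the generic point. Otherwise, order of vanishing at $z$ is a discrete valuation of $k(Z)$ centered at $z$. Its residue field is purely transcendental over $\kappa(z)$, hence separable over $k$. By hypothesis its center on $Z$ lies in $Y$.
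\end{proof}

\section{Bounding poles}
\label{secpoles}

All of our bounds come from the next proposition. It says that separable completeness still gives information when \eqref{exact} holds only up to a bounded error. The valuations in it need not be trivial on the ground field, which we therefore call $K$.

\begin{proposition}
\label{key}
Let $Y$ be a separably complete scheme over a field $K$ of characteristic $p$, and let $g\in\calO(Y)$. Let $(F_i,v_i)_{i\in I}$ be a family of extension fields of $K$ with real valuations. Suppose that for each finite sequence $a_1,\dots,a_m\in K$ that is linearly independent over $K^p$, there is a constant $C$ such that
\begin{equation}
\label{approx}
\Big|\,v_i\Big(\sum_ja_jx_j^p\Big)-p\min_jv_i(x_j)\Big|\leq C
\qquad\text{for all } i\in I \text{ and all nonzero } x\in F_i^m.
\end{equation}
Then the numbers $v_i(g(y))$, for $i\in I$ and $y\in Y(F_i)$, are bounded below.
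\end{proposition}

\begin{proof}
Suppose not. Then there are members $(F_n,v_n)$ of the family, repetitions allowed, and points $y_n\in Y(F_n)$ with $v_n(g(y_n))\to-\infty$. After passing to a subsequence, we may assume that all the $y_n$ lie in one affine open subset of $Y$. Fix a non-principal ultrafilter $\omega$ on $\mathbf{N}$, and let $F$ be the ultraproduct of the $F_n$. The $y_n$ define a point $y\in Y(F)$.

For $x=(x_n)\in F$, put $w(x):=\lim_\omega v_n(x_n)\in[-\infty,+\infty]$, and let
\[
V:=\{x\in F\mid w(x)>-\infty\}.
\]
This is a subring of $F$ that contains $x$ or $x^{-1}$ for each $x\neq0$. So it is a valuation ring, and its maximal ideal is $\mathfrak{m}=\{x\mid w(x)=+\infty\}$. The case $m=1$, $x=1$ of \eqref{approx} shows that $K\subset V$.

Let $a_1,\dots,a_m\in K$ be linearly independent over $K^p$, and let $x_1,\dots,x_m\in V$ be not all in $\mathfrak{m}$. Then $\min_jw(x_j)$ is finite. By \eqref{approx}, $w(\sum a_jx_j^p)$ is finite too, so $\sum a_jx_j^p\notin\mathfrak{m}$. By MacLane's criterion, $V/\mathfrak{m}$ is separable over $K$. Therefore $y\in Y(V)$, and so $g(y)\in V$. But $w(g(y))=-\infty$, a contradiction.
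\end{proof}

We verify \eqref{approx} in two situations. In the first, the valuations are trivial on the ground field. Let $R\supset k$ be a discrete valuation ring, with uniformizer $\pi$ and normalized valuation $v$, whose fraction field $F$ is separable over $k$. Then $F\otimes_kk^{1/p}$ is a field, purely inseparable over $F$. The integral closure $R'$ of $R$ in it is the valuation ring of the unique extension of $v$. Put
\[
c(R):=\inf\{c\in\mathbf{Z}_{\geq0}\mid \pi^cR'\subset R\otimes_kk^{1/p}\}.
\]
If $R$ is essentially of finite type over $k$, then $c(R)$ is finite, because $R'$ is the normalization of a domain essentially of finite type over the field $k^{1/p}$.

\begin{lemma}
\label{conductor}
Suppose that $c:=c(R)$ is finite. If $a_1,\dots,a_m\in k$ are linearly independent over $k^p$ and $x\in F^m$ is nonzero, then
\[
0\ \leq\ v\Big(\sum_ja_jx_j^p\Big)-p\min_jv(x_j)\ <\ p\,(c+1).
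\]
\end{lemma}

\begin{proof}
We may scale $x$ so that $\min_jv(x_j)=0$. The first inequality is then clear. If the second fails, then
\[
\sum_jx_j\otimes a_j^{1/p}\ \in\ \pi^{c+1}R'\ \subset\ \pi R\otimes_kk^{1/p}.
\]
The $a_j^{1/p}$ are linearly independent over $k$, so every $x_j$ lies in $\pi R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Apply Proposition \ref{key} with $K=k$ to the fields $k(\overline{X})$, with the rescaled valuations $\ord_E/(1+c(E))$. By Lemma \ref{conductor}, \eqref{approx} holds with $C=p$.
\end{proof}

In the second situation, the ground field is itself a function field.

\begin{proposition}
\label{bounded}
Let $A$ be a domain of finite type over $k$, with fraction field $K$. Let $Y$ be a separably complete $K$-scheme, and let $g\in\calO(Y)$. Then $g(Y(K))\cap A$ spans a finite-dimensional $k$-vector space.
\end{proposition}

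\begin{proof}
Let $\overline{X}$ be the normalization of a projective closure of $\Spec A$. Elements of $A$ have poles only along finitely many prime divisors of $\overline{X}$. It is enough to bound $\ord_E(g(y))$ from below for each such divisor $E$, since the rational functions on $\overline{X}$ with poles bounded by a fixed divisor form a finite-dimensional space.

By Proposition \ref{key}, we need only check \eqref{approx} for the single valued field $(K,\ord_E)$. Let $R$ be its valuation ring, and let $a_1,\dots,a_m\in K$ be linearly independent over $K^p$. The difference in \eqref{approx} is at least $\min_j\ord_E(a_j)$.

For the upper bound, let $S$ be the integral closure of $R$ in $K(a_1^{1/p},\dots,a_m^{1/p})$. It is a finite $R$-module, because $R$ is essentially of finite type over a field. The map $x\mapsto\sum a_j^{1/p}x_j$ embeds
\[
\Lambda:=\Big\{x\in K^m \;\Big|\; \sum_j a_jx_j^p\in R\Big\}
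\]
into $S$ as an $R$-submodule. So $\Lambda$ is finitely generated, say $\Lambda\subset\pi^{-c}R^m$. If $\min_j\ord_E(x_j)=0$, then $\pi^{-c-1}x\notin\Lambda$. This means that $\ord_E(\sum a_jx_j^p)<p(c+1)$, and the general case follows by scaling.
\end{proof}

\section{Constructing the moduli spaces}
\label{secmoduli}

For a morphism $Y\to X$ of $k$-schemes of finite type, let $\calSec(Y/X)$ be the functor $T\mapsto\Mor_X(X\times T,Y)$. We first note that a bound on $k_s$-points extends to all geometrically reduced families.

\begin{lemma}
\label{families}
Let $X'\subset X$ be open, let $g\in\calO(Y\times_XX')$, and let $W\subset\calO(X')$ be a finite-dimensional $k$-subspace. Suppose that $s^*g\in W\otimes_kk_s$ for all $s\in\calSec(Y/X)(k_s)$. Then $s^*g\in W\otimes_k\calO(T)$ for every geometrically reduced $k$-scheme $T$ and every $s\in\calSec(Y/X)(T)$.
\end{lemma}

\begin{proof}
We may assume that $T=\Spec B$. The section $s$ is defined over a finitely generated subalgebra of $B$, which is again geometrically reduced. So we may assume that $B$ is of finite type. Expand the image of $s^*g$ in $(\calO(X')/W)\otimes_kB$ in a basis of $\calO(X')/W$. The coefficients are elements of $B$ that vanish at every $k_s$-point of $T$. These points are schematically dense, so the coefficients are zero.
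\end{proof}

\begin{theorem}
\label{sections}
Let $X$ be a geometrically reduced $k$-scheme of finite type. Let $Y\to X$ be an affine morphism of finite type whose fiber over each generic point $\eta$ of $X$ is separably complete over $\kappa(\eta)$. Then $\calSec(Y/X)$ has a unique subfunctor that is represented by a geometrically reduced $k$-scheme and has the same points on all geometrically reduced $k$-schemes. The representing scheme is affine and of finite type.
\end{theorem}

\begin{proof}
If there are two such subfunctors, then the universal point of each lies in the other, so they are equal.

For existence, cover $X$ by finitely many affine open subsets $X_j=\Spec A_j$, and choose closed embeddings $Y\times_XX_j\subset\A^{n_j}_{X_j}$. The scheme $(X_j)_{k_s}$ is reduced. The function fields of its irreducible components are separable over the corresponding fields $\kappa(\eta)$, so the generic fibers of $Y_{k_s}$ are separably complete. Apply Proposition \ref{bounded} over $k_s$ to each component and each coordinate. We obtain finite-dimensional $k$-subspaces $W_j\subset A_j$ such that the coordinates over $X_j$ of every $k_s$-point of $\calSec(Y/X)$ lie in $W_j\otimes_kk_s$.

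Let $M\subset\calSec(Y/X)$ be the subfunctor of sections whose coordinates over each $X_j\times T$ lie in $W_j\otimes_k\calO(T)$. It is also a subfunctor of the affine space $\mathbf{W}$ attached to $\prod_jW_j^{n_j}$, and we claim that it is closed there. A point of $\mathbf{W}(B)$ lies in $M(B)$ if and only if it satisfies the equations of each $Y\times_XX_j$ and the resulting local sections agree on overlaps. After covering the overlaps by affine open subsets, each of these conditions says that certain elements of $A\otimes_kB$ vanish, where $A$ is a fixed $k$-algebra. Such an element vanishes exactly when its coefficients in a $k$-basis of $A$ vanish. This proves the claim.

Let $M^+\subset M$ be the reduced closure of the set of separable points. Its regular locus has a dense set of separable points, so $M^+$ is generically smooth. Being reduced, it is therefore geometrically reduced.

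Let $T$ be geometrically reduced. By Lemma \ref{families}, every $T$-point of $\calSec(Y/X)$ lies in $M(T)$. The generic points of $T$ are separable, so they map to separable points of $M$. Since $T$ is reduced, the morphism $T\to M$ factors through $M^+$. Thus $M^+$ is the required subfunctor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The residue fields at the generic points of $X$ are separable over $k$. So Theorem \ref{sections} applies to $X\times Y\to X$, and it remains only to show that $M^+$ is separably complete. In its construction we may use one embedding $Y\subset\A^n_k$ for all $j$.

Let $V$ be residually separable, with fraction field $F$, and let $f\in M^+(F)$. Let $h\in W_j\otimes_kF$ be one of its coordinates. Fix an embedding $k_s\subset V^{\sh}$. For $x\in X_j(k_s)$ we have
\[
f(x)\in Y(\Frac V^{\sh})=Y(V^{\sh}),
\]
so $h(x)\in V^{\sh}$. The evaluations at such points $x$ span the dual of $W_j\otimes_kk_s$, since $X_j$ is geometrically reduced. Hence the coefficients of $h$ lie in $V^{\sh}\cap F=V$. Thus $f\in\mathbf{W}(V)$, and since $M^+$ is closed in $\mathbf{W}$, we get $f\in M^+(V)$.
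\end{proof}

Taking $X=Y$ gives the following.

\begin{corollary}
Let $Y$ be a geometrically reduced, separably complete affine $k$-scheme. Every dominant $k$-endomorphism of $Y$ is an automorphism. On geometrically reduced $k$-schemes, the automorphism functor of $Y$ is represented by a smooth affine $k$-group of finite type whose identity component is wound unipotent.
\end{corollary}

\begin{proof}
Fix generators of $\calO(Y)$. By Proposition \ref{bounded}, applied on each irreducible component, their pullbacks under all $k$-endomorphisms span a finite-dimensional space $W$. This space is stable under every endomorphism $f$. If $f$ is dominant, then $f^*$ is injective, hence bijective on $W$. Since $W$ contains the generators, $f^*$ is an automorphism.

Inside $\calMor(Y,Y)^+\times\calMor(Y,Y)^+$, take the closed subscheme of mutually inverse pairs, and then the reduced closure of its separable points. The result represents the automorphism functor on geometrically reduced schemes. It is therefore a smooth affine group of finite type, and it is separably complete. So over $k_s$ it contains neither $\Gm$ nor $\Ga$. A smooth connected affine group with this property has trivial maximal torus, hence is unipotent, and it is wound.
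\end{proof}

\section{Restriction to hypersurfaces}
\label{seclef}

The point of the following proof is that the bound on poles along $H_d$ does not grow with $d$.

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Write $X=\overline{X}-D$ with $D$ an effective Cartier divisor. Embed $Y\subset\A^n_k$, with defining equations of degree at most $e$, where $e\geq1$. Let $\overline{H}_d\subset\overline{X}_{k_d}$ be the generic hypersurface section, and let $\Omega_d$ be a separable closure of $k_d$.

By Bertini's theorem \cite[Th.\,6.3]{jou}, $\overline{H}_d$ is geometrically integral. It is the generic fiber, over the space of hypersurfaces, of the incidence variety, and the incidence variety is a projective bundle over $\overline{X}$. So each local ring of $(\overline{H}_d)_{\Omega_d}$ is a filtered colimit of smooth algebras over the corresponding local ring of $\overline{X}$. In particular, $(\overline{H}_d)_{\Omega_d}$ is normal.

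Let $R_1$ be the local ring of $(\overline{H}_d)_{\Omega_d}$ at a point of codimension one lying over $D$. By flatness, this point lies over a generic point of $D$. Let $R$ be the local ring of $\overline{X}$ there. A uniformizer of $R$ is a uniformizer of $R_1$. Normalization commutes with smooth base change and with filtered colimits, so $R_1'=R'\otimes_RR_1$ in the notation of \S\ref{secpoles}. Therefore $c(R_1)\leq c(R)$, where both are computed over $k$.

There are only finitely many rings $R$. By Lemma \ref{conductor}, Proposition \ref{key} applies with $K=k$ to the family of all the $R_1$, for all $d$ at once. We obtain an integer $N\geq0$, {\em independent of $d$}, such that the coordinates of every $\Omega_d$-morphism $(H_d)_{\Omega_d}\to Y_{\Omega_d}$ are sections of $\calO(ND)$. Enlarge $N$ so that the same holds for all $k_s$-morphisms $X_{k_s}\to Y_{k_s}$.

Let $T$ be a geometrically reduced $k_d$-scheme. It is also geometrically reduced over $k$. By Lemma \ref{families}, the coordinates of $T$-morphisms from $X_T$ and from $(H_d)_T$ into $Y_T$ lie, respectively, in
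\[
{\rm H}^0(\overline{X}_{k_d},\calO(ND))\otimes_{k_d}\calO(T)
\qquad\text{and}\qquad
{\rm H}^0(\overline{H}_d,\calO(ND))\otimes_{k_d}\calO(T).
\]

Since $\overline{X}$ is normal of dimension at least $2$, it has depth at least $2$ at closed points. The lemma of Enriques--Severi--Zariski \cite[Ch.\,III, Cor.\,7.8]{hartshorne} gives ${\rm H}^1(\overline{X},\calO(ND)(-d))=0$ for large $d$. We also have ${\rm H}^0(\overline{X},\calO(eND)(-d))=0$ for large $d$. For such $d$, restriction to $\overline{H}_d$ is bijective on sections of $\calO(ND)$ and injective on sections of $\calO(eND)$.

By the first property, the coordinates of a morphism $(H_d)_T\to Y_T$ extend uniquely to sections of $\calO(ND)$ on $\overline{X}_T$. By the second, the extensions satisfy the equations of $Y$. So restriction is bijective on $T$-points. Both moduli spaces are geometrically reduced, and Yoneda's lemma completes the proof.
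\end{proof}

\section{Integral and rational points}
\label{secpoints}

A finite-dimensional vector space over $\F_p$ is a finite set. Applying Proposition \ref{bounded} to coordinate functions therefore gives a form of Siegel's theorem.

\begin{proposition}
Let $A$ be a domain of finite type over $\F_p$, with fraction field $K$. If $\mathscr{Y}$ is an affine $A$-scheme of finite type and $\mathscr{Y}_K$ is separably complete, then $\mathscr{Y}(A)$ is finite. \qed
\end{proposition}

Theorem \ref{rational} holds because rational points on a regular variety are automatically integral on its smooth locus, over a suitable base.

\begin{proof}[Proof of Theorem \ref{rational}]
(i) Let $g\in\calO(Z^{\sm})$. Choose a normal domain $A$ of finite type over $\F_p$ with fraction field $K$, and a projective flat $A$-scheme $\mathscr{Z}$ with generic fiber $Z$. The non-regular locus of $\mathscr{Z}$ is closed and misses the generic fiber. After inverting an element of $A$, we may therefore assume that $\mathscr{Z}$ is regular. We may also assume that $g$ extends to the $A$-smooth locus $\mathscr{Z}^{\sm}$.

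Let $y\in Z(K)$. Let $R$ be the localization of $A$ at a prime of height one, with uniformizer $\pi$. Then $y$ extends to an $R$-point of $\mathscr{Z}$; let $z$ be the image of its closed point. The section gives a local retraction $\calO_{\mathscr{Z},z}\to R$, so $\pi\notin\mathfrak{m}_z^2$. The special fiber is therefore regular at its rational point $z$, and hence smooth there. Thus the section lies in $\mathscr{Z}^{\sm}$, and $g(y)\in R$.

Since $A$ is normal, it follows that $g(Z(K))\subset A$. By Example \ref{smoothlocus}, $Z^{\sm}$ is separably complete. Proposition \ref{bounded} with $k=\F_p$ now shows that $g(Z(K))$ is finite.

(ii) The complement of the ample divisor is affine and contains $Z^{\sm}$. Applying (i) to its coordinates shows that $Z(K)$ is finite.

Now suppose that $Z$ has Picard number one and is not geometrically normal. The scheme $Z_{\overline{K}}$ is Cohen--Macaulay, so by Serre's criterion $Z-Z^{\sm}$ has codimension at most one. It therefore contains a prime divisor. This divisor is Cartier because $Z$ is regular, and it is ample because the Picard number is one.

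(iii) The scheme $(Z^{\sm})_{\overline{K}}$ is a dense open subscheme of the normalization of $Z_{\overline{K}}$. Choose $m$ sufficiently divisible. By flat base change, $\omega_Z^{-m}$ then has a nonzero section over $Z^{\sm}$, while $\omega_Z^m$ has two linearly independent sections. Their products with the first section are linearly independent functions on $Z^{\sm}$, so at least one of them, say $g$, does not lie in $K$. By (i), $Z(K)$ lies in finitely many fibers of $g$ over points of $\A^1(K)$. Each of these is a proper closed subset of $Z^{\sm}$.
\end{proof}

\begin{example}
Let $d$ be a multiple of $p$. Let $\ell,h\in\F_p[x_0,\dots,x_n]$, with $n\geq2$, be forms of degrees $1$ and $d-2$ such that $\ell^2h$ is not a $p$th power. Over $K=\F_p(t_0,\dots,t_n)$, consider the hypersurface
\[
Z\colon\quad t_0x_0^d+\dots+t_nx_n^d+\ell^2h=0.
\]
On the chart $x_i\neq0$ one can solve for $t_i$, so $Z$ is the generic fiber of a regular scheme and is itself regular. It is smooth away from the zeros of the differential of $\ell^2h$, but not along the ample divisor $\ell=0$. Both properties persist under separable extension, as does regularity. So $Z(L)$ is finite for every finitely generated separable extension $L/K$, although $Z$ is a Fano variety when $d\leq n$.
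\end{example}

\appendix

\section{The hypotheses in the main theorem}
\label{app}

The reasons for requiring the source and the test schemes to be geometrically reduced are already visible for groups; see \cite[App.\,B]{ros}. Affineness of $Y$ cannot simply be dropped, since $\P^1$ is separably complete and contains $\A^1$.

For a unipotent group, separable completeness is equivalent to the absence of nonconstant morphisms from $\A^1$. For a solvable group, the absence of such morphisms still makes the moduli space finite-dimensional \cite[Th.\,1.4]{ros}. One might expect the same for all varieties, by analogy with logarithmic bend and break \cite{ct}. This is false over imperfect fields.

\begin{proposition}
Suppose that $[k:k^p]\geq p^2$. There is a smooth affine $k$-scheme $Y$ of finite type such that every morphism $\A^1_{k_s}\to Y_{k_s}$ is constant, while $\calMor(\Gm,Y)$ has subfunctors represented by smooth $k$-schemes of arbitrarily large dimension.
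\end{proposition}

\begin{proof}
Choose $t_0,\dots,t_p\in k$ that are linearly independent over $k^p$. Define $Y\subset\Gm\times\A^{p+1}$, with coordinates $u,x_0,\dots,x_p$, by
\begin{equation}
\label{example}
\sum_{i=0}^{p}t_ix_i^p+\sum_{i=0}^{p-1}u^ix_i=0.
\end{equation}
The derivative with respect to $x_0$ is $1$, so $Y$ is smooth.

Consider a morphism $\A^1_{k_s}\to Y_{k_s}$. The unit $u$ is constant. Suppose that the polynomials $x_i(z)$ have maximal degree $m>0$. Then the coefficient of $z^{pm}$ in \eqref{example} is a nontrivial linear relation among the $t_i$ over $k_s^p$, which is impossible. So the morphism is constant.

Now fix $m\geq1$. Consider the morphisms from $\Gm$ for which $u=z^m$ and each $x_i$ is a polynomial in $z$ of degree at most $m$. The left side of \eqref{example} defines a homomorphism from a vector group of dimension $(p+1)(m+1)$ to the vector group of polynomials of degree at most $pm$. Its differential is $(x_i)\mapsto\sum_{i<p}z^{mi}x_i$, which is surjective. The kernel is therefore smooth, of dimension
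\[
(p+1)(m+1)-(pm+1)=m+p,
\]
and it is a subfunctor of $\calMor(\Gm,Y)$.
\end{proof}

\end{document}
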